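\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Fil}{\mathrm{Fil}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{On partial differential Rota-Baxter algebras}
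\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A partial differential Rota-Baxter algebra carries $n$ derivations and $n$ Rota-Baxter operators, of arbitrary weights, that interact like partial derivatives and partial integrals. For $n=1$ the free objects were constructed by Guo and Keigher. We determine the free unitary object on an arbitrary partial differential algebra $A$, together with its multiplicative structure, for every $n$ and over every commutative ring. In the commutative case it is a tensor product over $A$ of $2^n-1$ tensor factors of mixable shuffle algebras. In the noncommutative case it is the free product of $A$, of $n$ weighted divided power algebras, and of a tensor algebra indexed by explicit words. We deduce that, over a field of characteristic zero, the free object on a set remains free on a differential subalgebra when any of the variables are forgotten.
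\end{abstract}

\maketitle

\noindent
{\bf Keywords:} Partial differential algebra, commuting Rota-Baxter operators, free algebra, mixable shuffle, free product.

\section{Introduction}

\subsection{Motivation}
On smooth functions of $s_1,\dots,s_n$, let $d_i=\partial/\partial s_i$ and let $P_i$ be integration in $s_i$ from $0$. Then $d_iP_i=\id$, and operators belonging to different variables commute. For $n=1$, Guo and Keigher~\cite{GK} abstracted this situation and its discrete analog into the notion of a differential Rota-Baxter algebra of weight $\lambda$. They described the free commutative object on a differential algebra by mixable shuffles \cite[Theorem~3.2]{GK}, and the free noncommutative object on a set by decorated forests \cite[Theorem~4.2]{GK}.

These free objects were later treated by Gr\"obner-Shirshov bases, on sets in~\cite{BCQ} and on algebras over a field in~\cite{LQQZ}, and by distributive laws in~\cite{ZGK}. Other couplings of $d$ and $P$ are studied in~\cite{GRR,GTZZ}. In all of these constructions there is a single Rota-Baxter operator. Commuting Rota-Baxter operators occur in the algebraic theory of multivariable integration~\cite{RGG}, and they give rise to quadri-algebras and octo-algebras~\cite{AL,Fo,Le}. These works do not describe the free algebras that carry the operators.

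This paper extends both theorems of Guo and Keigher to any number of variables. In one variable, one removes all products $P(x)P(y)$, and the remaining words are independent. This fails for $n\geq 2$. In weight zero, the two ways of reducing $P_1(x)\,P_1P_2(y)\,P_2(z)$ give
\[
P_1\big(xP_1P_2(y)+P_1(x)P_2(y)\big)P_2(z)=P_1(x)P_2\big(P_1(y)P_2(z)+P_1P_2(y)z\big),
\]
a relation among four words that contain no product $P_i(u)P_i(v)$. We therefore study how the subalgebras $P_i(F)$ of the free object $F$ are amalgamated. This gives the structure of $F$ as an algebra, and linear bases follow.

\subsection{Definitions and preliminary examples}
Fix a unitary commutative ring $\bfk$, an integer $n\geq1$ and weights $\lambda_1,\dots,\lambda_n\in\bfk$. Put $[n]=\{1,\dots,n\}$. Algebras are associative, and they are unitary unless stated otherwise.

\begin{defn}
\begin{enumerate}
\item A {\bf partial differential algebra} is an algebra with commuting linear operators $d_1,\dots,d_n$ such that $d_i(1)=0$ and
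\[ d_i(xy)=d_i(x)y+xd_i(y)+\lambda_i d_i(x)d_i(y).\]
\item An {\bf $n$-Rota-Baxter algebra} is an algebra with commuting linear operators $P_1,\dots,P_n$ such that
\begin{equation}\label{eq:rb}
P_i(x)P_i(y)=P_i\big(xP_i(y)+P_i(x)y+\lambda_i xy\big).
\end{equation}
\item A {\bf partial differential Rota-Baxter algebra} is an algebra with both structures such that
\begin{equation}\label{eq:ftc}
d_iP_i=\id,\qquad d_iP_j=P_jd_i\quad (i\neq j).
\end{equation}
\end{enumerate}
\end{defn}

\begin{exam}
\begin{enumerate}
\item Smooth matrix-valued functions on $\RR^n$, with the above operators, form a partial differential Rota-Baxter algebra with all $\lambda_i=0$.
\item Functions from $\NN^n$ to an algebra, with forward differences and strict partial sums, form one with all $\lambda_i=1$.
\item A tensor product of $n$ differential Rota-Baxter algebras in the sense of~\cite{GK} is an example with mixed weights.
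\end{enumerate}
\end{exam}

We work either with all algebras (the {\bf noncommutative case}) or only with commutative ones (the {\bf commutative case}). The coproduct $\sqcup$ is accordingly the free product $*$ or the tensor product $\ot$. For a nonunitary algebra $N$, put $N^+=\bfk\oplus N$. For an algebra $C$, put $\bar C=C/\bfk 1$. We call $C$ {\bf split} if a linear form on $C$ with $1\mapsto 1$ has been chosen, and {\bf augmented} if this form is multiplicative. We then identify $\bar C$ with the kernel of the form. Finally, $\TT(V)=\bigoplus_{m\geq0}V^{\ot m}$, and for $S\subseteq[n]$ we put $P_S=\prod_{i\in S}P_i$ and $q_S=\prod_{i\in S}q_i$, where the $q_i$ are formal variables.

\subsection{Main results and outline of the paper}
In Section~\ref{sec:red} we show that the free partial differential Rota-Baxter algebra on $A$ is the free $n$-Rota-Baxter algebra $F(A)$ (Theorem~\ref{thm:ext}). We then reduce the structure of $F(A)$ to a statement about one operator (Theorem~\ref{thm:red}). The two main results are the descriptions of $F(A)$ in the commutative case in Section~\ref{sec:comm} (Theorem~\ref{thm:comm}) and in the noncommutative case in Section~\ref{sec:nc} (Theorem~\ref{thm:nc}). Both hold with no hypothesis on $n$, the weights, $\bfk$ or $A$.

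In Section~\ref{sec:sub} we prove that the free object on a set is also free with respect to each subset of the variables (Theorem~\ref{thm:sub}). This last theorem is proved only over a field, of characteristic zero in the commutative case.

\section{Free objects and reduction to one variable}\label{sec:red}
This section applies to both cases. Let $F=F(A)$ be the free $n$-Rota-Baxter algebra on an algebra $A$. It is defined by multilinear relations, so its formation commutes with extension of scalars. Zero operators satisfy Eq.~\eqref{eq:rb}, so $A$ is a subalgebra of $F$. Let $\Fil_pF$ be the span of the words in elements of $A$ that contain at most $p$ Rota-Baxter operators.

\subsection{Extension of the derivations}
For a set $X$, let $\bfk\{X\}$ be the free algebra on the symbols $x^{(\alpha)}$, $x\in X$, $\alpha\in\NN^n$, with $d_ix^{(\alpha)}=x^{(\alpha+e_i)}$. The next proof uses a first order version of the lifting of Rota-Baxter operators to Hurwitz series in~\cite{ZGK}.

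\begin{theorem}\label{thm:ext}
Let $A$ be a partial differential algebra.
\begin{enumerate}
\item The $d_i$ extend uniquely to $F(A)$ so that $F(A)$ becomes a partial differential Rota-Baxter algebra.
\item This is the free partial differential Rota-Baxter algebra on $A$.
\item $F(\bfk\{X\})$ is the free partial differential Rota-Baxter algebra on the set $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Fix $i$ and let $F[\eta]=F\ot\bfk[\eta]/(\eta^2-\lambda_i\eta)$. A linear operator $d$ is a derivation of weight $\lambda_i$ exactly when $x\mapsto x+d(x)\eta$ is an algebra homomorphism. Put
\[
Q_i(x+y\eta)=P_i(x)+x\eta,\qquad Q_j(x+y\eta)=P_j(x)+P_j(y)\eta\quad(j\neq i).
\]
These operators commute and satisfy Eq.~\eqref{eq:rb}. For $Q_i$ this follows from
\[
(P_i(x)+x\eta)(P_i(x')+x'\eta)=P_i(x)P_i(x')+\big(xP_i(x')+P_i(x)x'+\lambda_ixx'\big)\eta .
\]
So $a\mapsto a+d_i(a)\eta$ extends to a morphism $F\to F[\eta]$. Its composite with the morphism $\eta\mapsto0$ is the identity. Hence it has the form $x\mapsto x+d_i(x)\eta$, where $d_i$ is a derivation of weight $\lambda_i$ satisfying Eq.~\eqref{eq:ftc}.

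Let $i\neq j$. With $\sigma_i=\id+\lambda_id_i$ we have
\begin{equation}\label{eq:dd}
d_id_j(xy)=d_id_j(x)\,y+\sigma_id_j(x)\,d_i(y)+d_i\sigma_j(x)\,d_j(y)+\sigma_i\sigma_j(x)\,d_id_j(y).
\end{equation}
Thus the elements on which $d_id_j$ and $d_jd_i$ agree form a subalgebra. It contains $A$, and it is stable under every $P_l$ by Eq.~\eqref{eq:ftc}. So it is $F$. The extension is unique because $A$ generates $F$.

(b) Let $R$ be a partial differential Rota-Baxter algebra. A differential homomorphism $A\to R$ extends uniquely to a morphism $\varphi:F\to R$ of $n$-Rota-Baxter algebras. The elements on which $\varphi d_i$ and $d_i\varphi$ agree form a subalgebra that contains $A$ and is stable under every $P_l$. So $\varphi d_i=d_i\varphi$.

(c) The derivations of $\bfk\{X\}$ exist by the criterion in (a), and they commute by Eq.~\eqref{eq:dd}. A map $f$ from $X$ to a partial differential algebra has the unique differential extension $x^{(\alpha)}\mapsto d^\alpha f(x)$. Now apply (b).
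\end{proof}

\subsection{The cube of double products}
A Rota-Baxter operator $P$ of weight $\lambda$ defines the well-known associative {\bf double product} $x\star y=xP(y)+P(x)y+\lambda xy$. We iterate this construction as in~\cite{AL}. Let $\mu$ be the product of $F$ and put $\tau_i=P_i\ot\id+\id\ot P_i+\lambda_i$. Eq.~\eqref{eq:rb} reads $\mu(P_j\ot P_j)=P_j\mu\tau_j$, and this remains true when $\mu$ is replaced by $\mu\tau_i$. So for $\emptyset\neq S\subseteq[n]$, the module $F$ with the product $\mu\prod_{i\in S}\tau_i$ is a nonunitary $n$-Rota-Baxter algebra $F_S$. Put
\[ G_\emptyset=F_\emptyset=F,\qquad G_S=F_S^+\quad(S\neq\emptyset).\]
For $T\supseteq S$, the operator $P_{T\setminus S}$ induces an algebra homomorphism $G_T\to G_S$. Colimits of these maps are taken in the category of algebras.

The proof of the next lemma is modeled on Lambek's fixed point argument~\cite{La}.

\begin{lemma}\label{lem:fix}
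The natural map $\pi:A\sqcup\colim_{S\neq\emptyset}G_S\to F$ is an isomorphism. The same statement holds for free nonunitary $n$-Rota-Baxter algebras, with $F_S$ in place of $G_S$ and with nonunitary colimits.
\end{lemma}

\begin{proof}
Let $E$ be the source of $\pi$ and let $\iota_i:F_{\{i\}}\to E$ be the canonical map. Then $\pi\iota_i=P_i$, and $\iota_iP_j=\iota_jP_i$ for $i\neq j$. Put $Q_i=\iota_i\pi$. Then $\pi Q_i=P_i\pi$, the $Q_i$ commute, and
\[
Q_i(x)Q_i(y)=\iota_i\mu\tau_i(\pi x\ot\pi y)=Q_i\big(xQ_i(y)+Q_i(x)y+\lambda_ixy\big).
\]
So $E$ is an $n$-Rota-Baxter algebra and $\pi$ is a morphism. The map $A\to E$ extends to a morphism $s:F\to E$, and $\pi s=\id$. Further,
\[ s\pi\iota_i=sP_i=Q_is=\iota_i\pi s=\iota_i.\]
The algebra $E$ is generated by $A$ and the images of the $\iota_i$, so $s\pi=\id$. The nonunitary case has the same proof.
\end{proof}

\subsection{Reduction to one variable}\label{ss:red}
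Let $\Lambda$ be a finite set. A {\bf $\Lambda$-family} is a collection of algebras $C=(C_T)_{T\subseteq\Lambda}$ in which $C_\emptyset=A$ and the other $C_T$ are augmented. Morphisms of families fix $A$ and preserve the augmentations. Put
\[ D_T=\bigsqcup_{U\supseteq T}C_U .\]
Now consider a single operator $P$ of weight $\lambda$. Let $R_\emptyset$ be the free Rota-Baxter algebra on $D_\emptyset$. For $T\neq\emptyset$, let $R_T$ be the free nonunitary Rota-Baxter algebra on $\bar D_T$. For all $T$ put $H_T=(R_T,\star)^+$. There are natural maps $H_U\to H_T$ for $U\supseteq T$. Lemma~\ref{lem:fix} for one operator gives
\begin{equation}\label{eq:fix1}
R_\emptyset=D_\emptyset\sqcup H_\emptyset,\qquad R_T^+=D_T\sqcup H_T\quad(T\neq\emptyset).
\end{equation}

\begin{defn}\label{de:fac}
A {\bf factorization} for $A$ assigns to each $\Lambda$, $\lambda$ and $C$ subalgebras $\beta_T\subseteq H_T$ such that
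\begin{equation}\label{eq:fac}
\bigsqcup_{U\supseteq T}\beta_U\longrightarrow H_T
\end{equation}
is an isomorphism for every $T\subseteq\Lambda$. We require the rule to be functorial in $C$ and to commute with directed colimits. It must also be defined after every extension of scalars, commute with such extensions, and give graded subalgebras for graded data in which $\lambda$ and $P$ have degree one.
\end{defn}

The factorizations in Sections~\ref{sec:comm} and~\ref{sec:nc} are given by universal formulas, so that only Eq.~\eqref{eq:fac} will need a proof.

Suppose that a factorization is given. From an $[n]$-family $B$ we form a new family $\Xi B$ by
\begin{equation}\label{eq:rec}
(\Xi B)_S=\beta_{S\setminus\{i\}}\big((B_T)_{T\subseteq[n]\setminus\{i\}}\big),\qquad i=\min S,\quad \lambda=\lambda_i .
\end{equation}
A {\bf realization} of $B$ consists of the inclusion $A\to F$ and augmented homomorphisms $B_S\to G_S$ for $S\neq\emptyset$. Given a realization and any $i$, consider the family $(B_T)_{T\not\ni i}$. The induced maps $D_T\to G_T$ extend to Rota-Baxter morphisms $\psi_T:R_T\to(F_T,P_i)$. On double products these give maps
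\[ \psi'_T:H_T\to G_{T\cup\{i\}} \]
that are natural in $T$. Their restrictions form a realization of $\Xi B$.

Start from the family with $B_S=\bfk$ for all $S\neq\emptyset$, iterate $\Xi$, and take the directed colimit. The result is a family $B=\Xi B$ with a realization that reproduces itself. From now on $B$ denotes this family.

\begin{theorem}\label{thm:red}
Suppose that $A$ has a factorization.
\begin{enumerate}
\item For every $S\subseteq[n]$, the map $\Phi_S:\bigsqcup_{T\supseteq S}B_T\to G_S$ is an isomorphism. In particular, $F(A)=A\sqcup\bigsqcup_{S\neq\emptyset}B_S$.
\item For every $I\subseteq[n]$, the algebra $F(A)$ with the operators $P_i$, $i\in I$, is free on the algebra $A_I=\bigsqcup_{S\cap I=\emptyset}B_S$.
\end{enumerate}
\end{theorem}

\begin{proof}
Replace $\bfk$, $A$, $\lambda_i$ by $\bfk[h]$, $A[h]$, $\lambda_ih$. Give $A$ degree $0$, and give $h$ and the $P_i$ degree $1$. Raise the degrees by $|S|$ in $F_S$ and by $1$ in $(R_T,\star)$. All algebras and homomorphisms above are then $\NN$-graded. Setting $h=1$ recovers the original maps, so it suffices to treat this graded situation.

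Call a graded map an {\bf $N$-isomorphism} if it is bijective in degrees $\leq N$. Truncation $R\mapsto R/R_{>N}$ is a left adjoint, so a colimit of $N$-isomorphisms of algebras is an $N$-isomorphism. Also, for any algebras $X_U$,
\begin{equation}\label{eq:col}
\colim_{T\supsetneq S}\ \bigsqcup_{U\supseteq T}X_U=\bigsqcup_{U\supsetneq S}X_U,
\end{equation}
since both sides have the same universal property.

(a) We prove by induction on $N$ that all $\Phi_S$ are $N$-isomorphisms. The case $N=-1$ is vacuous. Assume the statement for $N$.

Fix $i$ and $T\not\ni i$, and use the family $(B_U)_{U\not\ni i}$. The hypothesis for $\Phi_T$ and $\Phi_{T\cup\{i\}}$ shows that $D_T\sqcup G_{T\cup\{i\}}\to G_T$ is an $N$-isomorphism. By Eq.~\eqref{eq:fix1}, the map $\psi_T$, with units adjoined if $T\neq\emptyset$, is the composite
\[
D_T\sqcup H_T\xrightarrow{\ \id\sqcup\psi'_T\ }D_T\sqcup G_{T\cup\{i\}}\longrightarrow G_T .
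\]
If $\psi_T$ is an $M$-isomorphism, then $\psi'_T$ is an $(M+1)$-isomorphism because of the shift in degree. If moreover $M<N$, then the composite shows that $\psi_T$ is an $(M+1)$-isomorphism. Starting from $M=-1$, we conclude that $\psi'_T$ is an $(N+1)$-isomorphism.

Let $S\neq\emptyset$, $i=\min S$ and $T=S\setminus\{i\}$. Eqs.~\eqref{eq:fac}, \eqref{eq:rec} and~\eqref{eq:col} give $H_T=B_S\sqcup\colim_{U\supsetneq T}H_U$. Applying the maps $\psi'$, we find that
\[ B_S\sqcup\colim_{S'\supsetneq S}G_{S'}\longrightarrow G_S \]
is an $(N+1)$-isomorphism. This also holds for $S=\emptyset$, by Lemma~\ref{lem:fix}. By descending induction on $S$ and Eq.~\eqref{eq:col}, every $\Phi_S$ is an $(N+1)$-isomorphism.

(b) By (a) we have $\colim_{\emptyset\neq S\subseteq I}G_S=\bigsqcup_{T\cap I\neq\emptyset}B_T$, and hence
\[ F=A_I\sqcup\colim_{\emptyset\neq S\subseteq I}G_S .\]
Let $F'$ be the free algebra on $A_I$ with operators $P_i$, $i\in I$. By Lemma~\ref{lem:fix} it has the same decomposition in terms of its own cube $G'_S$. If $F'\to F$ is an $M$-isomorphism, then $G'_S\to G_S$ is an $(M+1)$-isomorphism for $\emptyset\neq S\subseteq I$, and hence so is $F'\to F$. Thus $F'\to F$ is bijective.
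\end{proof}

\begin{remark}\label{re:fil}
Setting $h=1$ maps the degree $p$ part of the graded free algebra onto $\Fil_pF$. So $\Fil_pF$ can be read off from any homogeneous decomposition over $\bfk[h]$.
\end{remark}

\section{Free commutative partial differential Rota-Baxter algebras}\label{sec:comm}
All algebras in this section are commutative.

\subsection{Factorization of mixable shuffle algebras}
For an algebra $D$, let $Q(D)$ be $\TT(D)$ with the mixable shuffle product of weight $\lambda$. Its unit is the empty word, and for $a,b\in D$ and words $x,y$,
\[
(a\ot x)\diamond(b\ot y)=a\ot\big(x\diamond(b\ot y)\big)+b\ot\big((a\ot x)\diamond y\big)+\lambda\,ab\ot(x\diamond y).
\]
With the deconcatenation coproduct $\Delta$ it is a Hopf algebra, functorial in $D$~\cite{EG1,Ho}. For the filtration by length, its associated graded is the shuffle Hopf algebra $\Sh(D)$, which depends only on the module $D$.

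By~\cite{GK1,GK2}, the free Rota-Baxter algebra on $D$ is $\bigoplus_{m\geq1}D^{\ot m}$, where $a_1\ot\cdots\ot a_m$ stands for $a_1P(a_2P(\cdots P(a_m)))$. If $D$ is augmented, the free nonunitary Rota-Baxter algebra on $\bar D$ is the submodule $\TT(D)\ot\bar D$. The double product is $\diamond$. So for a $\Lambda$-family with $D=D_\emptyset$,
\begin{equation}\label{eq:H}
H_\emptyset=Q(D),\qquad H_T=\bfk\oplus\big(\TT(D_T)\ot\bar D_T\big)\quad(T\neq\emptyset).
\end{equation}

A commutative Hopf algebra $Q$ represents the group functor $\calg=\mathrm{Hom}_{\rm alg}(Q,-)$. We use the same letter for a Hopf endomorphism of $Q$ and the induced endomorphism of $\calg$. The next lemma iterates the decomposition of a Hopf algebra with a projection~\cite{Ra}.

\begin{lemma}\label{lem:hopf}
Let $\rho_0,\dots,\rho_r$ be commuting idempotent Hopf endomorphisms of $Q$. For $T\subseteq\{0,\dots,r\}$, let $\calg[T]$ be the subgroup defined by $\rho_jg=g$ for $j\in T$ and $\rho_jg=1$ for $j\notin T$. There are idempotent algebra endomorphisms $\epsilon_T$ of $Q$ whose images $Q[T]$ represent $\calg[T]$ and satisfy $Q=\bigotimes_TQ[T]$. On $Q[T]$, the map $\rho_j$ is the identity if $j\in T$ and the counit otherwise.
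\end{lemma}

\begin{proof}
Put $c_j(g)=\rho_j(g)$ if $j\in T$, and $c_j(g)=g\rho_j(g)^{-1}$ otherwise. Then $c_T=c_r\circ\cdots\circ c_0$ is a retraction of $\calg$ onto $\calg[T]$ that commutes with all $\rho_j$. The map $g\mapsto(g\rho_0(g)^{-1},\rho_0(g))$ is a bijection $\calg\to\ker\rho_0\times\im\rho_0$, and both subgroups are stable under the other $\rho_j$. By induction on $r$, the map $(c_T)_T:\calg\to\prod_T\calg[T]$ is bijective. Let $\epsilon_T$ be the endomorphism of $Q$ that induces $c_T$. The assertions follow from the Yoneda lemma.
\end{proof}

Part (b) of the following lemma is a dual form of Lazard elimination~\cite{Re}.

\begin{lemma}\label{lem:laz}
Let $Q=\TT(V)$ be a commutative Hopf algebra with the deconcatenation coproduct. Let $V=V'\oplus V''$, and suppose that the projection onto $V'$ induces a Hopf endomorphism $\rho$ of $Q$. Let $\kappa$ be the algebra endomorphism of $Q$ that induces $g\mapsto g\rho(g)^{-1}$.
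\begin{enumerate}
\item $\kappa$ is a projection onto $K=\bfk\oplus(\TT(V)\ot V'')$.
\item If $Q=\Sh(V)$, then the group $\ker\rho$ is represented by $\Sh(W)$, where $W=\TT(V')\ot V''$. The corresponding map $\Theta:\Sh(V)\to\Sh(W)$ sends each word to an integral combination of its rearrangements.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\kappa(x)=\sum x_{(1)}\cdot\gamma\rho(x_{(2)})$, where $\gamma$ is the antipode. If a word ends in a letter from $V''$, then $\rho$ kills its nonempty suffixes, so $\kappa$ fixes it. Conversely, $g\rho(g)^{-1}$ does not change when $g$ is replaced by $g\rho(g')$. So $y=\kappa(x)$ satisfies $(\id\ot\rho)\Delta y=y\ot1$. The component of this equation in $Q\ot V'$ shows that $y\in K$.

(b) Grade $\Sh(V)$ by the number of letters from $V''$. Then $\kappa$ is homogeneous, and $K$ is a graded algebra with $K_0=\bfk$ and $K_1=W$. Let $\xi:Q\to W$ be $\kappa$ followed by the projection onto $K_1$. It vanishes on $1$ and on products of two elements of the augmentation ideal. By the universal property of the tensor coalgebra, the map
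\[ \Theta(x)=\sum_{r\geq0}\ \sum_{x=x_1\cdots x_r}\xi(x_1)\ot\cdots\ot\xi(x_r), \]
where the sum is over deconcatenations, is a Hopf algebra map to $\Sh(W)$. Since $\Theta\rho$ is the counit, $\Theta\kappa=\Theta$.

A word of $K$ is uniquely a concatenation $w_1\cdots w_r$ of words of $W$. Its image under $\Theta$ is $w_1\ot\cdots\ot w_r$ plus terms in which some of the cuts lie further to the right. The sequences of lengths in these terms have the same sum and are lexicographically larger. So $\Theta|_K$ is bijective. Thus $\Theta$ identifies $\Sh(W)$ with $Q/\ker\kappa$, which represents $\ker\rho$.
\end{proof}

Now let $A$ be split, let $\Lambda=\{1,\dots,r\}$, and let $C$ be a $\Lambda$-family. The module $D=\bigotimes_TC_T$ is the direct sum of $\bfk$ and the products $\bar C_{T_1}\ot\cdots\ot\bar C_{T_s}$ over nonempty sets $\{T_1,\dots,T_s\}$. Give such a product the {\bf type} $T_1\cap\cdots\cap T_s$, and give the summand $\bfk$ the type $\Lambda\cup\{0\}$. The type of a word is the intersection of the types of its letters. For $0\leq j\leq r$, let $\rho_j$ be the projection of $\TT(D)$ onto the words whose type contains $j$, including the empty word.

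For $T\subseteq\Lambda$ define a module $V_T$ as follows. Start with $V=D$. For $j=0,1,\dots,r$ in turn, write $V=V'\oplus V''$, where $V'$ is the part whose type contains $j$, and replace
\begin{equation}\label{eq:VT}
V\quad\text{by}\quad\begin{cases}V',& j\in T,\\ \TT(V')\ot V'',& j\notin T.\end{cases}
\end{equation}

\begin{prop}\label{pp:cfac}
\begin{enumerate}
\item Every augmented algebra $A$ has a factorization with natural isomorphisms of modules
\[ \beta_T\cong\Sh(V_T)\quad(T\neq\emptyset),\qquad \beta_\emptyset\cong\Sh(\bfk)\ot\Sh(V_\emptyset).\]
For $\lambda=0$ these are isomorphisms of algebras.
\item If $\QQ\subseteq\bfk$, then every split algebra $A$ has a factorization with $\beta_T=\Sym(L_T)$ for $T\neq\emptyset$ and $\beta_\emptyset=\bfk[t]\ot\Sym(L_\emptyset)$. Here $t$ is the word with the single letter $1$. The module $L_T$ is the image of the words of type $T$ under rational combinations of permutations of the letters, which do not depend on $\lambda$.
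\end{enumerate}
\end{prop}

\begin{proof}
(a) The map $\rho_j$ is induced by the algebra endomorphism of $D$ that is the identity on $C_T$ if $j\in T$ and the augmentation on the other $C_T$. So Lemma~\ref{lem:hopf} applies to $Q=Q(D)$. By its proof and Lemma~\ref{lem:laz}(a),
\[
Q=Q(\bfk)\ot K,\qquad K=\bfk\oplus(\TT(D)\ot\bar D)=\bigotimes_{U\subseteq\Lambda}Q[U].
\]
For $T\neq\emptyset$, Eq.~\eqref{eq:H} shows that $H_T$ is the image of $K$ under $\prod_{j\in T}\rho_j$. This image is $\bigotimes_{T\subseteq U\subseteq\Lambda}Q[U]$. So $\beta_T=Q[T]$ for $T\neq\emptyset$ and $\beta_\emptyset=Q(\bfk)\ot Q[\emptyset]$ define a factorization.

Let $\lambda=0$. The map $\Theta$ of Lemma~\ref{lem:laz} preserves types, so it commutes with the remaining $\rho_j$. Also, $\im\rho$ is represented by $\Sh(V')$. Applying these two facts for $j=0,\dots,r$ shows that $\Sh(V_T)$ represents $\calg[T]$. Hence $Q[T]\cong\Sh(V_T)$.

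For general $\lambda$, the idempotent $\epsilon_T$ is built from the $\rho_j$ and the Hopf operations. So it preserves the filtration by length, and its associated graded is the idempotent $\epsilon_T^0$ of weight zero. Therefore $\epsilon_T:\im\epsilon^0_T\to\im\epsilon_T$ induces the identity on associated graded modules, and it is bijective.

(b) Over a $\QQ$-algebra we have $\Sh(D)=\Sym(L)$, where $L$ is the image of the first Eulerian idempotent. This idempotent acts on words of length $m$ through the rational group algebra of the symmetric group; see \cite[Chapters~3 and~6]{Re}. Thus $L=\bfk t\oplus\bigoplus_{T\subseteq\Lambda}L'_T$, where $L'_T$ has type $T$.

Let $\kappa$ be the map of Lemma~\ref{lem:laz} for $\Sh(D)$ and $\rho_0$, and put $L_T=\kappa(L'_T)$. For $x\in L'_T$, the element $\kappa(x)$ has type $T$ and differs from $x$ by products of shorter words. So $\Sh(D)=\Sym(\bfk t\oplus\bigoplus_TL_T)$. Since $\kappa(t)=0$, we get $K=\Sym(\bigoplus_TL_T)$. The type of a shuffle product is the intersection of the types of its factors. Hence $H_T=\Sym(\bigoplus_{U\supseteq T}L_U)$ for $T\neq\emptyset$. This proves (b) for $\lambda=0$. For general $\lambda$, the maps from the same symmetric algebras to the $H_T$ are bijective because their associated graded maps are.
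\end{proof}

\subsection{The free commutative algebra}

\begin{theorem}\label{thm:comm}
Let $A$ be any commutative partial differential algebra, and let $F(A)$ be the free commutative partial differential Rota-Baxter algebra on $A$.
\begin{enumerate}
\item Regard $A\ot A$ as an algebra over the ground ring $A$, augmented by multiplication. Let $B_S$ be the $A$-algebras obtained from it by Eq.~\eqref{eq:rec} and Proposition~\ref{pp:cfac}(a). Then $F(A)$ is the tensor product over $A$ of the $B_S$, $\emptyset\neq S\subseteq[n]$. If all weights are zero, it is a tensor product of shuffle algebras over $A$.
\item There is an isomorphism of $A$-modules
\[ F(A)\cong\bigoplus_{m\in\NN,\ \alpha\in\NN^n}\big(A\ot\bar A^{\ot m}\big)^{\oplus c(m,\alpha)} \]
under which $\Fil_pF(A)$ is the sum of the terms with $|\alpha|\leq p$. The series $g=\sum c(m,\alpha)y^mq^\alpha$ is determined by
\begin{equation}\label{eq:cser}
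g=\prod_{\emptyset\neq S\subseteq[n]}\big(1+(1+y)q_Sg\big)^{(-1)^{|S|+1}}.
\end{equation}
\item If $\bfk$ is a field of characteristic zero, then $F(A)$ is a polynomial algebra over $A$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:ext} we may disregard the derivations.

(a) By extension of scalars, $A\ot F(A)$ is the free $n$-Rota-Baxter $A$-algebra on $A\ot A$. By Theorem~\ref{thm:red}, it is the tensor product over $A$ of $A\ot A$ and the $B_S$. Apply the functor $A\ot_{A\ot A}-$ and note that $A\ot_{A\ot A}(A\ot F(A))=F(A)$.

(b) The augmentation ideal of $A\ot A$ is isomorphic to $A\ot\bar A$, and its $m$-th tensor power over $A$ is $A\ot\bar A^{\ot m}$. By Proposition~\ref{pp:cfac}(a) and Eq.~\eqref{eq:VT}, on modules each step of the recursion~\eqref{eq:rec} only forms direct sums of tensor products. Each stage is included in the next as a sum of some of these terms. So $B_S$ is a direct sum of modules $A\ot\bar A^{\ot m}$, over an index set that does not depend on $\bfk$, $A$ or the weights.

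Assign to each summand a multidegree $\alpha$ recursively: a letter of a word in the construction for $P_i$ contributes $e_i$ plus its own multidegree. The statement on $\Fil_p$ follows from Remark~\ref{re:fil}.

Let $b_S$ be the series that counts the summands of $B_S$, so that $g=\prod_{S\neq\emptyset}b_S$. To compute it, apply Theorem~\ref{thm:red}(a) to the augmented $\QQ$-algebra $\QQ[y]/(y^2)$ with zero weights. All maps are then multihomogeneous, and we get
\[ \prod_{T\supseteq S}b_T=1+q_S(1+y)g\qquad(S\neq\emptyset).\]
Inclusion-exclusion gives Eq.~\eqref{eq:cser}, which determines $g$ by induction on the degree in $q$.

(c) A nonzero algebra over a field is split. Apply Theorem~\ref{thm:red} with Proposition~\ref{pp:cfac}(b).
\end{proof}

For $n=1$, part (a) gives $F(A)=A\ot Q(A)$, which is the algebra of \cite[Theorem~3.2]{GK}.

\section{Free noncommutative partial differential Rota-Baxter algebras}\label{sec:nc}
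We turn to the noncommutative case. A free product of split algebras $C_l$ is the direct sum of $\bfk$ and the products $\bar C_{l_1}\ot\cdots\ot\bar C_{l_s}$ in which consecutive indices differ~\cite{Co}.

\subsection{Factorization of Rota-Baxter words}
A {\bf Rota-Baxter word} is a possibly empty alternating sequence of letters and brackets $P(w)$, where each $w$ is again a Rota-Baxter word. The empty word stands for $1$. A bracket is {\bf void} if it contains no letter at any depth.

Let $D$ be split. The free Rota-Baxter algebra $R$ on $D$ is the direct sum, over all Rota-Baxter words, of the modules $\bar D^{\ot m}$, where $m$ is the number of letters. If $D$ is augmented, the nonempty words without void brackets give the free nonunitary Rota-Baxter algebra on $\bar D$. This is the construction of Ebrahimi-Fard and Guo~\cite{EG2,EG3}. In the present generality, the words span by the usual reduction with Eq.~\eqref{eq:rb}. Their sum is direct because Eq.~\eqref{eq:fix1} writes $R$ as the direct sum of the alternating tensors in $\bar D$ and $P(R)\cong R$, and this can be iterated.

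Let $A$ be split, let $C$ be a $\Lambda$-family and put $D=D_\emptyset$. Give the summand $\bar C_{T_1}\ot\cdots\ot\bar C_{T_s}$ of $\bar D$ the type $T_1\cap\cdots\cap T_s$. The {\bf type} of a nonempty word is $\emptyset$ if it has a void bracket, and otherwise it is the intersection of the types of its letters.

By means of $P$, we identify $H=H_\emptyset$ with the span of $1$ and the words consisting of one bracket $P(w)$. For $T\neq\emptyset$, the algebra $H_T$ is then spanned by $1$ and those $P(w)$ whose type contains $T$. Let $\Gamma\subseteq H$ be the subalgebra with basis $P^a(1)$, $a\geq0$. For $\lambda=0$ it is the divided power algebra in one variable.

Call a word {\bf prime} if it has the form $P^a(v)$ with $a\geq1$, where $v$ begins with a letter and no bracket opens after the last letter. Let $W[T]$ be the span of the prime words of type $T$, and put $W=\bigoplus_TW[T]$.

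\begin{prop}\label{pp:nfac}
Every split algebra $A$ has a factorization with $\beta_\emptyset=\Gamma*\TT(W[\emptyset])$ and $\beta_T=\TT(W[T])$ for $T\neq\emptyset$.
\end{prop}

\begin{proof}
We first show that $H=\Gamma*\TT(W)$, that is, that multiplication
\[ \bigoplus_{r\geq0}\Gamma\ot(W\ot\Gamma)^{\ot r}\longrightarrow H \]
is bijective. By filtering by the number of brackets, we may assume that $\lambda=0$. Multiplication in $H$ then preserves the sequence of letters. By induction on the number of letters, it suffices to show that multiplication maps $H\ot W\ot\Gamma$ bijectively onto the span $H'$ of the words of $H$ that contain a letter.

For any bracketed word $z$, let $\nu_1(z)$ be the number of its void brackets. Let $\nu_2(z)$ be the sum, over its other brackets, of the number of letters to the right of the bracket. Order the pairs $\nu=(\nu_1,\nu_2)$ lexicographically. Consider one reduction
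\[ P(x)P(y)\longmapsto P(P(x)y)+P(xP(y)) \]
inside a word.
\begin{itemize}
\item If $y$ contains a letter, the first term has the same $\nu$ and the second has a smaller one.
\item If $x$ contains a letter and $y$ does not, the second term has the same $\nu$ and the first has a smaller one.
\item If neither contains a letter, both terms have the same $\nu$.
\end{itemize}

Let $u$ be a word of $H$, let $P^a(v)$ be prime, and let $c\geq0$. Work modulo words with smaller $\nu$. The first rule turns $u\,P^a(v)\,P^c(1)$ into $P^a(uv)P^c(1)$. The second rule then moves $P^c(1)$ inward until it stands directly after the last letter. The result is a Rota-Baxter word, with coefficient $1$.

Every word of $H'$ arises in this way exactly once. Indeed, it has a unique form $P^a(uv')$, where $a\geq 1$, $u$ is empty or one bracket, and $v'$ begins with a letter. Its last letter is followed by at most one word $P^c(1)$ and then by closing brackets only. Deleting this word from $v'$ gives $v$. There are finitely many shapes with given numbers of letters and brackets. So the map $H\ot W\ot\Gamma\to H'$ is unitriangular and hence bijective.

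Reduction creates no void bracket in a word that has none. So the same argument, with $c=0$ and letters in $\bar D_T$, gives $H_T=\TT(\bigoplus_{U\supseteq T}W[U])$ for $T\neq\emptyset$. This proves Eq.~\eqref{eq:fac}.
\end{proof}

\subsection{The free noncommutative algebra}
We now write out the recursion~\eqref{eq:rec} for this factorization. Let $\Gamma_i$ be the algebra $\Gamma$ for $P_i$, with basis $t_i^{(a)}=P_i^a(1)$, $a\geq0$, and put $t_i=t_i^{(1)}$. Let $x$ be a placeholder. For $\emptyset\neq S\subseteq[n]$, let $\Omega_S$ be the smallest sets of words that are closed under the following rules.
\begin{itemize}
\item The {\bf atoms} are $x$, of class $\emptyset$; the $t_j^{(a)}$ with $a\geq1$, of class $\{j\}$; and the elements of $\Omega_S$, of class $S$.
\item An {\bf $i$-letter} is a nonempty product of atoms whose classes do not contain $i$, with no two consecutive atoms of the form $xx$ or $t_j^{(a)}t_j^{(b)}$. Its type is the intersection of these classes.
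\item If $i=\min S$, then $\Omega_S$ contains every prime Rota-Baxter word of type $S\setminus\{i\}$ formed from $P_i$ and the $i$-letters. Here each $i$-letter is treated as a single symbol.
\end{itemize}
For example, $P_1(P_2(x)x)$ and $P_1(t_2t_1t_2)$ lie in $\Omega_{\{1\}}$, while $P_1(P_2(x))$ and $P_1(t_2)$ lie in $\Omega_{\{1,2\}}$.

Let $\Omega$ be the disjoint union of the $\Omega_S$. For $\omega\in\Omega$, let $m(\omega)$ be the number of placeholders, and let $\alpha(\omega)\in\NN^n$ count the occurrences of the $P_i$. With $m=m(\omega)$, filling in the placeholders gives a linear map $\omega:A^{\ot m}\to F(A)$. Put
\[
\tilde\omega(a_1,\dots,a_m)=\sum_{J\subseteq[m]}(-1)^{|J|}\Big(\prod_{l\in J}a_l\Big)\,\omega(a_1^J,\dots,a_m^J),
\qquad a_l^J=\begin{cases}1,&l\in J,\\ a_l,&l\notin J,\end{cases}
\]
where the product is taken in increasing order. If some $a_l$ equals $1$, the terms cancel in pairs. So $\tilde\omega$ is defined on $\bar A^{\ot m}$, even when $A$ is not split.

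\begin{theorem}\label{thm:nc}
Let $A$ be any partial differential algebra, and let $F(A)$ be the free partial differential Rota-Baxter algebra on $A$.
\begin{enumerate}
\item The maps $\tilde\omega$ induce a natural isomorphism of algebras
\[
\Psi:\ A*\Gamma_1*\cdots*\Gamma_n*\TT\Big(\bigoplus_{\omega\in\Omega}\bar A^{\ot m(\omega)}\Big)\longrightarrow F(A).
\]
If $A$ is split, the maps $\omega$ also induce an isomorphism $\Phi$ between these algebras.
\item The series $v=q_1+\cdots+q_n+\sum_{\omega\in\Omega}y^{m(\omega)}q^{\alpha(\omega)}$ is determined by
\begin{equation}\label{eq:nser}
v=\sum_{\emptyset\neq S\subseteq[n]}(-1)^{|S|+1}\frac{q_Sf}{1+q_Sf},\qquad \frac1f=\frac1{1+y}-v .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:ext} we may disregard the derivations.

(a) The statement on $\Phi$ is Theorem~\ref{thm:red}(a) for the factorization of Proposition~\ref{pp:nfac}. The realization is given by evaluating words because $P_T:F_T\to F$ is multiplicative and commutes with the operators.

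Next let $A$ be augmented. Let $F^{(p)}$ be the subalgebra generated by $A$, the $\Gamma_i$, and the modules $\omega(\bar A^{\ot m(\omega)})$ with $m(\omega)\leq p$. We claim that $F^{(p)}$ contains every word with at most $p$ entries from $\bar A$ whose other entries are $1$. Such a word is the image of an element of $F(\bfk\langle x_1,\dots,x_p\rangle)$ of degree at most $p$ in the $x_l$, under the map induced by an augmented homomorphism to $A$. For the free algebra, $\Phi$ preserves the degree in the $x_l$, so only those $\omega$ with $m(\omega)\leq p$ can occur in this element. This proves the claim.

Consequently, for $m=m(\omega)\geq1$ the map $\tilde\omega-\omega$ sends $\bar A^{\ot m}$ into $F^{(m-1)}$. For $m=0$ it is zero. So $\Phi^{-1}\Psi$ fixes $A$ and the $\Gamma_i$, and it changes each tensor generator by an expression in these algebras and in generators with smaller $m$. Such a triangular substitution is invertible. Thus $\Psi$ is an isomorphism for augmented $A$, and in particular for free algebras.

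Finally, $\Psi$ is natural for all algebra homomorphisms. Reflexive coequalizers of algebras, with or without operators, are computed on the underlying modules. They are preserved by $F$, by $A\mapsto\bar A$, by tensor powers and by free products. So the source and the target of $\Psi$ both preserve them. Every algebra is a reflexive coequalizer of free algebras, so $\Psi$ is always an isomorphism.

(b) Take $\bfk=\QQ$, $A=\QQ[y]/(y^2)$ and zero weights. Let $f$ and $b_S$ be the Hilbert series of $F$ and $B_S$. For a connected graded algebra with series $b$, the quantity $1-1/b$ is additive under free products. Hence $v=\sum_{S\neq\emptyset}(1-1/b_S)$ and $1/f=1/(1+y)-v$. By Theorem~\ref{thm:red}(a),
\[ \sum_{T\supseteq S}(1-1/b_T)=\frac{q_Sf}{1+q_Sf}\qquad(S\neq\emptyset).\]
Inclusion-exclusion gives Eq.~\eqref{eq:nser}, which determines $v$ by induction on the degree in $q$.
\end{proof}

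\begin{coro}
Over any ring $\bfk$, the free partial differential Rota-Baxter algebra on a set $X$ has the following basis. Take the possibly empty products of atoms with no two consecutive atoms of the form $xx$ or $t_j^{(a)}t_j^{(b)}$, and replace each placeholder by a nonempty monomial of $\bfk\{X\}$. If $\QQ\subseteq\bfk$, this algebra is a free associative algebra.
\end{coro}

\begin{proof}
Apply $\Phi$ to the standard basis of the free product. For the last statement, $t_i^a$ is $a!\,t_i^{(a)}$ plus lower terms, so $\Gamma_i=\bfk[t_i]$ when $\QQ\subseteq\bfk$.
\end{proof}

\begin{exam}
Let $n=2$ and $A=\bfk=\QQ$. The free generators with at most four operators are $t_1$, $t_2$, the six elements $P_1^aP_2^b(1)$ with $a,b\geq1$ and $a+b\leq4$, and
\[ P_1(t_2P_1(t_2)),\qquad P_1(t_2t_1t_2),\qquad P_2(t_1t_2t_1).\]
The numbers of basis words with $0,1,2,3,4$ operators are therefore $1,2,5,14,43$. This agrees with Eq.~\eqref{eq:nser} for $y=0$.
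\end{exam}

\section{Structure with respect to a subset of the variables}\label{sec:sub}
Theorem~\ref{thm:red}(b) shows that $F(A)$ is free on $A_I$ for the operators $P_i$, $i\in I$, but it does not say that $A_I$ is stable under the $d_i$. We now arrange this for the free object on a set.

\begin{theorem}\label{thm:sub}
Let $\bfk$ be a field, of characteristic zero in the commutative case. Let $F$ be the free partial differential Rota-Baxter algebra on a set $X$, and let $I\subseteq[n]$. There are a set $Z\subseteq F$ and subsets $I(z)\subseteq I$ for $z\in Z$ with the following properties.
\begin{enumerate}
\item We have $d_jz=0$ for $j\in I\setminus I(z)$.
\item Let $C$ be the subalgebra generated by the $\Gamma_j=\bigoplus_a\bfk P_j^a(1)$, $j\notin I$, and the elements $d^\alpha z$, $z\in Z$, $\alpha\in\NN^{I(z)}$. Then $C$ is the coproduct of these $\Gamma_j$ and the free algebra on these elements.
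\item With the operators $d_i,P_i$, $i\in I$, the algebra $F$ is the free partial differential Rota-Baxter algebra on $C$.
\end{enumerate}
\end{theorem}

In particular, each $(F,d_i,P_i)$ is a free differential Rota-Baxter algebra in one variable, on the coproduct of a free differential algebra and an algebra of constants.

\begin{proof}
Let $A=\bfk\{X\}$. Its augmentation ideal $\bar A$ is stable under all $d_j$. Use the factorization of Proposition~\ref{pp:nfac} or of Proposition~\ref{pp:cfac}(b). By Theorem~\ref{thm:red}(b), $F$ is free for the $P_i$, $i\in I$, on an algebra $A_I$. This algebra is the coproduct of $A$, the $\Gamma_j$ with $j\notin I$, and the free algebra on a direct sum of modules $M$. Each $M$ is mapped into $F$ by a multilinear expression $\omega$ with some number $p\geq1$ of operators.

In the noncommutative case, $M=\bar A^{\ot m}$ and $\omega$ is a word. Let $J_j\subseteq[m]$ be the set of its placeholders that are not in the scope of any $P_j$. In the commutative case, the recursion uses tensor products, symmetric powers and the modules $L_T$. Permuting the factors of a product, or the letters of a word $P_i(a_1P_i(a_2\cdots))$, does not change whether an entry is in the scope of some $P_j$. So we may take $\omega$ to be a combination of words with the same sets $J_j$. By semisimplicity, we may take $M$ to be the image in $\bar A^{\ot m}$ of an idempotent rational combination of permutations that preserve all $J_j$.

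Define commuting operators on $\bar A^{\ot m}$ by
\[ \partial_j=\sum_{\emptyset\neq J\subseteq J_j}\lambda_j^{|J|-1}d_{j,J}, \]
where $d_{j,J}$ applies $d_j$ to the factors in $J$. They commute with the above permutations, so they preserve $M$. By the Leibniz rule, Eq.~\eqref{eq:ftc} and induction on words, $d_j$ preserves every $\Fil_lF$, and
\begin{equation}\label{eq:top}
d_j\,\omega(b)\equiv\omega(\partial_jb)\pmod{\Fil_{p-1}F},\qquad b\in M.
\end{equation}

Put $I(M)=\{j\in I\mid J_j\neq\emptyset\}$. We claim that $M$ is a free module over the polynomial ring $\bfk[\partial_j\mid j\in I(M)]$. Fix the underlying letters of $X$ in each of the $m$ factors, say $r$ letters in all, and record their orders of differentiation as exponents. In the noncommutative case this writes $\bar A^{\ot m}$ as a direct sum of modules
\[ \bigotimes_{j=1}^n\bfk[u_{j,1},\dots,u_{j,r}].\]
For $j\in I(M)$, the operator $\partial_j$ multiplies the $j$-th factor by a nonconstant polynomial $g_j$. That factor is free over $\bfk[g_j]$, with a basis consisting of the monomials not divisible by the leading monomial of $g_j$. This proves the claim in the noncommutative case. In the commutative case, symmetrization makes $M$ a direct summand of such a free module. Projective modules over a polynomial ring over a field are free, by the Quillen-Suslin theorem~\cite{Lam} in finite rank and by~\cite{Ba} in infinite rank. The claim follows.

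For each element $b$ of a basis of $M$ over this polynomial ring, put
\[ z_b=\prod_{j\in I\setminus I(M)}(\id-P_jd_j)\ \omega(b),\qquad I(z_b)=I(M).\]
Let $Z$ consist of all $z_b$, together with the $x^{(\alpha)}$ such that $\alpha_i=0$ for all $i\in I$. For the latter elements put $I(z)=I$. Part (a) follows from Eq.~\eqref{eq:ftc}.

Let $F^{[p]}$ be the smallest subalgebra that is stable under the $P_i$, $i\in I$, and contains $A$, the $\Gamma_j$ with $j\notin I$, and all $\omega(M)$ with at most $p$ operators. It is free on these data, and it contains $\Fil_pF$ by Remark~\ref{re:fil}. For $j\in I\setminus I(M)$ we have $\partial_j=0$, so $d_j\omega(b)\in\Fil_{p-1}F$. Thus Eq.~\eqref{eq:top} gives
\[ d^\alpha z_b-\omega(\partial^\alpha b)\in F^{[p-1]},\qquad\alpha\in\NN^{I(M)}.\]

The elements $\partial^\alpha b$ form a $\bfk$-basis of $M$. So there is an algebra endomorphism $\theta$ of $F$ that commutes with the $P_i$, $i\in I$, fixes $A$ and the $\Gamma_j$ with $j\notin I$, and sends $\omega(\partial^\alpha b)$ to $d^\alpha z_b$. It is the identity on $F^{[0]}$, and it sends each new generator $w$ of $F^{[p]}$ to $w+c(w)$ with $c(w)\in F^{[p-1]}$. An inverse of $\theta$ on $F^{[p-1]}$ therefore extends to $F^{[p]}$ by $w\mapsto w-\theta^{-1}c(w)$. Hence $\theta$ is an automorphism.

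Now $C=\theta(A_I)$, which proves (b). It also shows that $F$ is free on $C$ for the $P_i$, $i\in I$. The algebra $C$ is stable under the $d_i$, $i\in I$, by (a) and because $d_i\Gamma_j=0$ for $i\neq j$. Part (c) now follows from Theorem~\ref{thm:ext} for the variables in $I$.
\end{proof}

\end{document}
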